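\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dynamical projections with guaranteed resolution\\ for PDFSense data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook, Laa and Valencia studied the sensitivity of hadronic experiments to nucleon structure with a grand tour of six principal components of the 56-dimensional PDFSense residuals. We construct tours of the full space that use no labels and provably resolve groups of measurements. A group is resolved at level $c$ if it supplies a fraction $c$ of the squared spread along some displayed direction. For any data in $n$ dimensions, a number of planes linear in $n$ resolves \emph{every} subset of the data at a level within a fixed tolerance of an explicit quantity, its purity. This is sharp: the growth in $n$ cannot be reduced, and exceeding the purity by a fixed amount can require an exponentially long tour. We also give a simple random algorithm with explicit guarantees. In 56 dimensions it finds a group that alone constrains one direction within 28 planes, where the grand tour needs more than $10^7$.
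\end{abstract}

\section{Introduction}

A global fit describes thousands of measurements with a few dozen parameters. Some combinations of the parameters are constrained by many experiments, while others rest on one experiment or on a few of its bins. To understand the fit one would like to see all such groups of measurements, including those that nobody has thought of singling out.

For parton distribution functions (PDFs), the package PDFSense~\cite{Wang} represents each of 4021 measurements by a vector in 56 dimensions. Cook, Laa and Valencia~\cite{CLV} displayed these vectors with a grand tour~\cite{Asimov}, a movie of random two-dimensional projections, and found structure that static views had hidden. To limit the viewing time they kept six principal components, which carry about half of the variance. The fixed-target Drell-Yan (DY) data did not stand out in this subspace. They were separated only in a second analysis designed for that group.

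There are now more tools on both sides. The influence of specified data on the PDFs can be measured with $L_2$ sensitivities~\cite{Hobbs}, influence functions~\cite{Whitehill} or Shapley values~\cite{Shapley}. For a group named in advance, the best direction is already given by data set diagonalisation~\cite{DSD}. Tours~\cite{Lee} can be guided by optimising an index~\cite{guided,Calvi}, linked to a clustering~\cite{McCoy}, or steered through chosen views~\cite{dtour}, and there are methods to select small sets of dissimilar views~\cite{LT}. Recovery of a single planted direction in a Gaussian background has been proved for projection pursuit~\cite{Eppert}. To our knowledge, none of these methods guarantees that a short movie will show the unknown groups in an arbitrary data set.

The goal of this paper is to give such a guarantee and to determine its limits. The main result (Theorems~\ref{thm:linear} and~\ref{thm:sharp}) is that the worst-case viewing time jumps from linear to exponential in the dimension at an explicit level of resolution. The results are analytic. We have not run the tour on the PDFSense files, and the numbers quoted are published values or evaluations of our formulas.

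Section~\ref{sec:groups} defines what it means to resolve a group and gives a toy example. Section~\ref{sec:tour} describes the tour. Section~\ref{sec:results} compares it with the grand tour and proves the guarantees, and Section~\ref{sec:conclusions} concludes. One longer proof is placed in the appendix.

\section{PDF residuals and groups of measurements}
\label{sec:groups}

The PDFSense vector $\delta_i$ lists the normalised changes in the residual of measurement $i$ when the PDFs are moved both ways along each of 28 Hessian eigenvectors. Symmetric differences give an alternative description in 28 dimensions~\cite{Wang}. We allow any nonzero vectors $\delta_1,\dots,\delta_m$ spanning $\R^n$, with $n\geq3$, centered or not. We sphere them in the statistical sense,
\begin{equation}
x_i=Q^{-1/2}\delta_i,\qquad Q=\sum_{i=1}^m\delta_i\delta_i^T,\qquad\text{so that}\qquad\sum_{i=1}^m x_ix_i^T=I .
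\label{eq:sphere}
\end{equation}
Point $i$ has \emph{leverage} $h_i=|x_i|^2$ and direction $u_i=x_i/|x_i|$. We write $h(G)=\sum_{i\in G}h_i$. The leverages add up to $n$.

A \emph{group} is any nonempty subset $S$ of the points. Let $M_S=\sum_{i\in S}x_ix_i^T$. The \emph{share} of $S$ along a unit vector $u$ is
\begin{equation}
u^TM_Su=\frac{\sum_{i\in S}(a\cdot\delta_i)^2}{\sum_{i=1}^m(a\cdot\delta_i)^2},\qquad a=Q^{-1/2}u .
\label{eq:share}
\end{equation}
A tour \emph{resolves $S$ at level $c$} if one of its planes contains a direction along which the share of $S$ is at least $c$.

The share has both a visual and a physical meaning. On the screen, a share $c$ means that the root-mean-square displacement of the group is $\sqrt{c(m-|S|)/((1-c)|S|)}$ times that of the other points. In the fit, with symmetric differences and to linear order, $a$ is a displacement of the PDF parameters. The share is then the fraction of the squared response to this displacement that comes from $S$. When $\chi^2$ is the sum of squares of such linear residuals, the eigenvalues $1\geq\lambda_1\geq\dots\geq\lambda_n\geq0$ of $M_S$ are those of data set diagonalisation~\cite{DSD}.

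We use two summaries of these eigenvalues,
\begin{equation}
d_S=\tr M_S=h(S),\qquad
p_S=\frac{\tr M_S^2}{\tr M_S}=1-\frac1{d_S}\sum_{i\in S,\;j\notin S}(x_i\cdot x_j)^2 .
\end{equation}
The first is the effective number of parameters measured by the group~\cite{Pumplin}. We call the second its \emph{purity}. It is the weighted average share of the group in the directions that it measures, and $p_S\leq\lambda_1\leq\min(1,d_S)$. It equals one exactly when $S$ and the remaining points span independent subspaces, a criterion familiar from motion segmentation~\cite{CK}.

Our starting point is an identity. Let $f_i=u_i^TM_Su_i$ be the share of $S$ along the direction of point $i$. Since $h_if_i=\tr(M_Sx_ix_i^T)$,
\begin{equation}
\sum_{i\in S}h_if_i=p_S\,d_S .
\label{eq:key}
\end{equation}
Thus the members of a group point, on average, in directions where its share is $p_S$.

\subsection{Simple illustrative example}
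\label{sec:example}

Suppose that 100 of the 4021 vectors have equal length and lie on one line, and that the others span its 55-dimensional orthogonal complement. These 100 measurements are the only ones that respond to one direction $v$. Their group has $M_S=vv^T$ and purity one.

If the 100 vectors are short, $v$ is the last principal component and dimension reduction discards it. Their leverages do not draw attention to them either, since $1/100$ is below the average $56/4021$. However, every basis of $\R^{56}$ made of data points must contain one of them. Viewing such a basis two vectors at a time resolves the group at level one within 28 planes. We will see that this survives imperfect purity if the basis is drawn suitably.

\section{Data visualisation}
\label{sec:tour}

\subsection{Overview}

A tour is a continuous, piecewise smooth path of planes, described by orthonormal $n\times2$ matrices $A(t)$. We remove rotation within the screen, so that $A^T\dot A=0$, and choose $t\in[0,L]$ so that $\|\dot A\|=1$. Matrix norms are Frobenius norms throughout. The length $L$ measures the viewing time.

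In practice one chooses $K$ target planes and joins them by geodesics~\cite{Buja}. The two principal angles between planes are at most $\pi/2$, so
\begin{equation}
L\leq(K-1)\pi/\sqrt2 .
\label{eq:length}
\end{equation}
The grand tour draws its targets uniformly. A \emph{leverage tour} instead uses targets spanned by pairs of the directions $u_i$.

\subsection{Algorithm}

After sphering, one \emph{sweep} of the random leverage tour consists of these steps.
\begin{enumerate}\itemsep0pt
\item Set $z_i=x_i$ for all $i$.
\item Select a point $k$ with probability proportional to $|z_k|^2$, and project every $z_i$ onto the orthogonal complement of $z_k$.
\item Repeat step 2 until $n$ points have been selected.
\item Pair up the original directions $u_k$ of these points, and interpolate through the resulting $\lceil n/2\rceil$ planes. An unpaired direction may be placed in any plane.
\end{enumerate}
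A sweep costs $O(mn^2)$ operations, and successive sweeps are independent. Steps 1--3 are the known algorithm for determinantal, or volume, sampling~\cite{HKPV,DRVW}. Data points have also been used before as candidate directions in projection pursuit~\cite{Croux,Eppert}. Our contribution is the resolution that these ingredients guarantee.

At the $j$th selection, Eq.~\eqref{eq:sphere} gives $\sum_i|z_i|^2=n-j+1$. The product of the selected $|z_k|^2$ is the squared determinant of the selected $x_k$. Summing over the $n!$ orders, a set of $n$ points is therefore drawn with probability equal to its squared determinant. By the Cauchy--Binet formula, for every set of points $G$,
\begin{equation}
\Prob(\text{a sweep selects no point of }G)=\det(I-M_G)\leq e^{-h(G)} .
\label{eq:miss}
\end{equation}

\subsection{Display}

The orthonormalised targets can be passed to existing software as a planned tour~\cite{tourr,dtour}. We display the sphered data, for which every screen direction has the same total spread. Eq.~\eqref{eq:share} translates any direction back to the original coordinates. Since the path uses no labels, the same movie can be coloured afterwards by experiment, process or kinematic region.

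\section{Results}
\label{sec:results}

Table~\ref{tab:comparison} summarises the comparison. We first quantify the limitations of the grand tour and then prove the guarantees for leverage tours.

\begin{table}[ht]
\centering
\begin{tabular}{|p{3.2cm}|p{5.2cm}|p{5.8cm}|}
\hline
 & Grand tour & Leverage tour\\
\hline
Space explored & Six components in Ref.~\cite{CLV}. & All $n$ dimensions.\\
\hline
The example of Section~\ref{sec:example} & In the full space, over $10^7$ planes for an even chance of level $1/2$. & 28 planes give level 1 with certainty.\\
\hline
One unknown group, level $c<p_S$ & Can need exponentially many planes. & Each sweep fails with probability at most $(1-p_S)/(1-c)$.\\
\hline
All groups, level $p_S-\eps$, fixed $\eps$ & Can need exponentially many planes. & $O(n\log m)$ random planes suffice. So do $O(n)$ selected planes, which is optimal.\\
\hline
\end{tabular}
\caption{Summary of the results. For all groups at level $p_S+\eps$, every tour needs exponential length in the worst case.}
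\label{tab:comparison}
\end{table}

\subsection{Limitations of the grand tour}

Dimension reduction imposes a limit that no viewing time can overcome. If the planes lie in a $k$-dimensional subspace with projector $\Pi$, the share of $S$ never exceeds $\tr(\Pi M_S)$. For disjoint groups these traces add up to at most $k$. So at most $k/c$ disjoint groups can be resolved at level $c$, and Section~\ref{sec:example} shows that a pure group can be lost completely.

In the full space the problem is time. The cost of approaching every direction or plane was studied in Refs.~\cite{Asimov,Matthews}. The following bound concerns one given group, and includes all interpolated views.

\begin{proposition}
\label{prop:grand}
Let $\lambda_2<c<\lambda_1$ and $\alpha=(c-\lambda_2)/(\lambda_1-\lambda_2)$. If the sphered data are rotated uniformly at random, a fixed tour of length $L$ resolves $S$ at level $c$ with probability at most
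\begin{equation}
(1-\alpha)^{(n-2)/2}\left(1+L\sqrt{\frac{\alpha(n-2)}{8(1-\alpha)}}\right).
\label{eq:grand}
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be the leading eigenvector of $M_S$ and $X(t)=|A(t)^Tv|^2$. The share is at most $\lambda_2+(\lambda_1-\lambda_2)X$, so $X$ must reach $\alpha$. We count upcrossings, as in Rice's formula. For $0<\alpha'<\alpha$,
\[
\mathbf 1\{\max_tX\geq\alpha\}\leq\mathbf 1\{X(0)>\alpha'\}+\frac1{\alpha-\alpha'}\int_0^L\max(\dot X,0)\,\mathbf 1\{\alpha'<X<\alpha\}\,dt .
\]
At fixed $t$ write $v=\sqrt X\,Ay+\sqrt{1-X}\,z$. Here $y$ is uniform on the unit circle, $z$ is a uniform unit vector orthogonal to the plane, and $X,y,z$ are independent. Also $\Prob(X>x)=(1-x)^{(n-2)/2}$.

We have $\dot X=2\sqrt{X(1-X)}\;z\cdot\dot Ay$. The last factor is symmetric, with mean square $1/(2(n-2))$. Hence
\[
\E[\max(\dot X,0)\mid X]\leq\sqrt{\frac{X(1-X)}{2(n-2)}} .
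\]
Take expectations in the first inequality, using the density $\frac{n-2}2(1-x)^{(n-4)/2}$ of $X$, and let $\alpha'\to\alpha$.
\end{proof}

A grand tour with a random start is rotation invariant, so the bound applies to it for any fixed sphered data, with $L$ from Eq.~\eqref{eq:length}. For a group with $M_S=vv^T$ we have $\alpha=c$. In 56 dimensions an even chance of success then requires more than $1.1\times10^7$ targets at level $1/2$, and more than $9\times10^{14}$ at level $3/4$. In 28 dimensions the numbers are $10^3$ and $4.8\times10^6$.

\subsection{Expanded resolution with the leverage tour}

By Eq.~\eqref{eq:key}, every group has a member with $f_i\geq p_S$. A tour through all the directions $u_i$ therefore resolves every group at level $p_S$. For PDFSense this takes 2011 planes. We now show that the number of planes need not grow with the number of measurements. In the proofs we write $M,d,p$ for $M_S,d_S,p_S$.

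\subsubsection{One unknown group}

\begin{theorem}
\label{thm:one}
Let $S$ be any group, $0\leq c<p_S$, and $q=\lambda_1(p_S-c)/(\lambda_1-c)$. The probability that $r$ sweeps fail to resolve $S$ at level $c$ is at most
\begin{equation}
(1-q)^{r\,d_S/\lambda_1}\leq\left(\frac{1-p_S}{1-c}\right)^r .
\label{eq:one}
\end{equation}
\end{theorem}

\begin{proof}
Let $G=\{i\in S:f_i\geq c\}$. Selecting any point of $G$ resolves $S$. Since $f_i\leq\lambda_1$, Eq.~\eqref{eq:key} gives
\[
(\lambda_1-p)d=\sum_{i\in S}h_i(\lambda_1-f_i)\geq(\lambda_1-c)\,h(S\setminus G).
\]
It follows that
\[
\tr(MM_G)=\sum_{i\in G}h_if_i\geq pd-c\,h(S\setminus G)\geq qd .
\]
Let $\mu_j$ and $v_j$ be the eigenvalues and orthonormal eigenvectors of $M_G$. If some $\mu_j=1$, the probability in Eq.~\eqref{eq:miss} vanishes. Otherwise put $w_j=v_j^TMv_j$. Then $0\leq w_j\leq\lambda_1$, $\sum_jw_j=d$ and $\sum_jw_j\mu_j\geq qd$. By concavity of the logarithm,
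\[
\log\det(I-M_G)\leq\sum_j\frac{w_j}{\lambda_1}\log(1-\mu_j)\leq\frac d{\lambda_1}\log(1-q).
\]
Eq.~\eqref{eq:miss} and independence of the sweeps give the first bound. The second follows from $d\geq\lambda_1$ and $q\geq(p-c)/(1-c)$.
\end{proof}

The bound does not involve $n$, $m$ or the number of points in the group.

\paragraph{The Drell-Yan data}
To see whether realistic purities are large enough, we use the eigenvalues published by Pumplin~\cite{Pumplin} for a 24-parameter fit. Table~\ref{tab:DY} evaluates Eq.~\eqref{eq:one} for the three DY experiments that did not stand out in the six-dimensional tour of Ref.~\cite{CLV}. With these spectra, five sweeps (60 planes) resolve all three at the listed levels with probability above $0.93$. The E866 ratio has 15 of the 2970 points in that fit, so a share of one half corresponds to 14 times the root-mean-square displacement of the other data.

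These numbers are an illustration. The spectra come from the Hessian of an older fit, and we have set to zero the eigenvalues below $0.1$, which were not listed. The PDFSense purities may be different.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Experiment (ID) & Eigenvalues & $p_S$ & $c$ & $r=1$ & $r=5$\\
\hline
E605 (201) & 0.91, 0.38, 0.23 & 0.67 & 0.5 & 0.45 & 0.017\\
E866 ratio (203) & 0.88, 0.69, 0.35 & 0.72 & 0.5 & 0.23 & 0.0006\\
E866 $pp$ (204) & 0.75, 0.39, 0.23, 0.14 & 0.52 & 0.4 & 0.55 & 0.049\\
\hline
\end{tabular}
\caption{The last two columns are upper bounds on the probability that $r$ sweeps fail to resolve, at level $c$, a group with the given spectrum from Ref.~\cite{Pumplin}.}
\label{tab:DY}
\end{table}

\subsubsection{All groups at once}

Theorem~\ref{thm:one} concerns a group fixed before the tour is drawn. An analyst will also define groups while watching, so we want one tour that works for all $2^m-1$ of them. It is convenient to regard $\phi_i=u_iu_i^T$ as a unit vector in the space of symmetric matrices, with inner product $\ip YW=\tr YW$. Then $f_i=\ip{\phi_i}M$ and $\|M\|^2=pd$.

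\begin{theorem}
\label{thm:all}
Let $0<\eps,\beta<1$ and $r\geq64\,\eps^{-2}\log(4m/\beta)$. With probability at least $1-\beta$, a tour of $r$ sweeps resolves every group $S$ at level $p_S-\eps$.
\end{theorem}

\begin{proof}
We use a sample compression argument~\cite{LW}. Let $w$ be a sum of $s\geq1$ vectors of the form $\pm(\phi_i,1)$, with repetitions allowed, and let $G_w=\{i:\ip w{(\phi_i,1)}>0\}$. There are at most $(2m)^s$ such sums. If $h(G_w)\geq\eps^2s/64$, Eq.~\eqref{eq:miss} shows that all sweeps miss $G_w$ with probability at most $(\beta/4m)^s$. Since $\sum_{s\geq1}(\beta/2)^s\leq\beta$, with probability at least $1-\beta$ every such $G_w$ contains a selected point. Assume that this happens.

Take a group with $p>\eps$, as there is nothing to prove for the others. Put $\tau=p-\eps$ and $S_t=\{i\in S:f_i\geq\tau+t\}$. By Eq.~\eqref{eq:key},
\[
\eps d=\sum_{i\in S}h_i(f_i-\tau)\leq\frac{\eps d}2+\int_{\eps/2}^1h(S_t)\,dt .
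\]
The integral of $\eps^2d/(4t^2)$ over the same range is less than $\eps d/2$. So $h(S_t)\geq\eps^2d/(4t^2)$ for some $t$ in this range. In particular $S_t$ is nonempty, and $\tau+t\leq\lambda_1\leq\sqrt d$.

The vector $w_*=(M,-\tau-t/2)$ thus has squared norm at most $2d$. Its inner product with $(\phi_i,1)$ is at least $t/2$ on $S_t$ and at most $-t/2$ on $\{i:f_i\leq\tau\}$. The perceptron theorem~\cite{Novikoff} states that two sets of vectors of norm at most $R$, separated in this way, are also strictly separated by a signed sum of at most $R^2\|w_*\|^2/(t/2)^2$ of those vectors. Here $R^2=2$, so we obtain a sum $w$ of $s\leq16d/t^2$ terms with
\[
S_t\subseteq G_w\subseteq\{i:f_i>\tau\}.
\]
Then $h(G_w)\geq\eps^2s/64$, and some selected point has $f_i>\tau$.
\end{proof}

If the points are chosen more carefully, the logarithm and all dependence on $m$ disappear.

\begin{theorem}
\label{thm:linear}
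There is an absolute constant $C$ such that, for every data set in $\R^n$ and every $0<\eps<1$, some leverage tour with at most $Cn/\eps^6$ target planes resolves every group $S$ at level $p_S-\eps$.
\end{theorem}

The proof is given in Appendix~\ref{app:linear}.

\subsubsection{Optimality}

Neither the linear growth nor the level $p_S$ can be improved, even by a tour designed with full knowledge of the groups.

\begin{theorem}
\label{thm:sharp}
(a) There is a data set with $n$ groups of purity one such that any tour resolving all of them at level $c$ has $L\geq(nc-2)/(2\sqrt2)$.

(b) For each $0<p_0<1$ and each $n$ there is a data set with a family of groups as follows. Their common purity is at least $p_0$ and tends to $p_0$ as $n\to\infty$. Each has share $\min(1,2p_0)$ along some direction. For every $\eps>0$, the fraction of them that a tour of length $L$ resolves at level $p_0+\eps$ is at most
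\[
4\left(1+L/\sqrt{2\eps}\right)e^{-n\eps/8}.
\]
\end{theorem}

\begin{proof}
(a) Take the coordinate vectors $e_j$, each as a group. The best share of $e_j$ in the current plane is $X_j=|A^Te_j|^2$. We have $\sum_jX_j=2$ and $\sum_j|\dot X_j|\leq2\|A\|\|\dot A\|=2\sqrt2$. Hence $nc\leq\sum_j\max_tX_j\leq2+2\sqrt2L$.

(b) First let $p_0=1/2$. The points $(e_j\pm e_k)/\sqrt{2(n-1)}$, $j<k$, satisfy Eq.~\eqref{eq:sphere}. For $\sigma\in\{\pm1\}^n$ let $S_\sigma$ contain, for each pair $j<k$, the point with sign $\sigma_j\sigma_k$. Its matrix is
\[
M_\sigma=\mu I+(1-\mu)vv^T,\qquad v=\frac\sigma{\sqrt n},\qquad\mu=\frac{n-2}{2(n-1)} ,
\]
so $\lambda_1=1$, $d=n/2$ and $p=n/(2(n-1))$. As $\mu<1/2$, level $1/2+\eps$ requires $|A^Tv|\geq\sqrt{2\eps}$ at some time.

Cut the tour into at most $1+L/\sqrt{2\eps}$ intervals of length at most $\sqrt{2\eps}$. The function $|A(t)^Tv|$ is 1-Lipschitz, so $|A^Tv|^2\geq\eps/2$ at the midpoint of one interval. One of the two columns $b$ of $A$ there has $(b\cdot\sigma)^2\geq n\eps/4$. For a fixed unit vector $b$ and uniformly random $\sigma$, Hoeffding's inequality bounds the probability of this by $2e^{-n\eps/8}$. Summing over columns and midpoints gives the claim.

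For other $p_0$, replace each point $x$ by the two points $\sqrt\theta\,x$ and $\sqrt{1-\theta}\,x$. If $p_0<1/2$, take $\theta=2p_0$ and the first copies of $S_\sigma$. The matrix of this group is $\theta M_\sigma$. If $p_0>1/2$, take $\theta=2p_0-1$, all first copies, and the second copies of $S_\sigma$. The matrix is then $\theta I+(1-\theta)M_\sigma$. In both cases the mean eigenvalue is $p_0$, so the purity is at least $p_0$. All eigenvalues but the first tend to $p_0$, and hence so does the purity. Finally, a share $p_0+\eps$ again requires $u^TM_\sigma u\geq1/2+\eps$.
\end{proof}

\section{Summary and conclusions}
\label{sec:conclusions}

Ref.~\cite{CLV} showed that a tour of six principal components reveals structure in the PDFSense data that static views miss. We have shown that the full space can be toured without labels, with a guarantee for every group of measurements. Below the purity of the groups, a number of planes linear in the dimension is sufficient and in general necessary. Above it, no tour of subexponential length can work for all data.

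For practical use the relevant results are Theorem~\ref{thm:one}, with 28 planes per sweep, and the complete tour of 2011 planes. The constants in Theorems~\ref{thm:all} and~\ref{thm:linear} are too large to improve on the complete tour at the size of PDFSense. Theorem~\ref{thm:linear} is an existence result, and we do not claim that its dependence on $\eps$ is optimal.

The guarantees concern groups that dominate a direction, which is the feature relevant to sensitivity. They do not cover other patterns, such as holes. Sphering also enlarges directions with very small responses, so the 28 symmetric differences are preferable if the nonlinear part of the response is numerically noisy. The theorems hold for either choice, and for the residual responses of any other global fit.

\appendix

\section{A linear number of target planes}
\label{app:linear}

The lemma below constructs a net with a margin. The closest result we know is by Alon, Hanneke, Moran and Waknine~\cite{AHMW}, who remove the logarithmic factor from such nets for halfspaces of a given mass and margin. Their net points may lie anywhere in the ambient space. We need actual data points, since a general symmetric matrix is not a viewing direction, and we need one net for all scales. We obtain this under the additional hypothesis~\eqref{eq:bessel}. The proof uses the classical fact that different characteristic functions can agree on an interval~\cite{Feller}.

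\begin{lemma}
\label{lem:net}
Let $\phi_1,\dots,\phi_m$ be unit vectors in a Euclidean space, with positive weights $h_i$ of total $n$, such that
\begin{equation}
\sum_ih_i\ip{\phi_i}Y^2\leq\|Y\|^2\qquad\text{for all }Y .
\label{eq:bessel}
\end{equation}
For $0<\gamma,\eta<1$ there is a set $Z$ of at most $C_1n/(\gamma^4\eta^2)$ indices, with $C_1$ absolute, such that every $Y$ with $|\ip{\phi_k}Y|\leq1$ for all $k\in Z$ satisfies
\begin{equation}
h\big(\{i:|\ip{\phi_i}Y|\geq1+\gamma\}\big)\leq\eta\|Y\|^2 .
\label{eq:net}
\end{equation}
\end{lemma}

\begin{proof}
We show that a random sample achieves Eq.~\eqref{eq:net} outside a small exceptional set, and then repeat the construction on that set.

\emph{Step 1: a test function.} Fix a smooth even probability density $\kappa$ supported in $[-1/2,1/2]$. Define $1-\psi$ as the convolution of $\kappa(y/\gamma)/\gamma$ with the indicator of $[-1-\gamma/2,1+\gamma/2]$. Then $0\leq\psi\leq1$, with $\psi=0$ for $|y|\leq1$ and $\psi=1$ for $|y|\geq1+\gamma$. Fourier inversion and $\psi(0)=0$ give
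\[
\psi(y)=\int(1-\cos\omega y)\,\nu(\omega)\,d\omega,\qquad
\nu(\omega)=\frac{\sin((1+\gamma/2)\omega)}{\pi\omega}\,\hat\kappa(\gamma\omega).
\]
The transform $\hat\kappa$ decays rapidly. So the even function $\nu$ is integrable, and $\int\omega^2|\nu|\leq\Lambda:=C_0/\gamma^2$ for an absolute $C_0\geq1$. Splitting $\nu=\nu_+-\nu_-$ into positive and negative parts, we get
\[
\psi=\psi_+-\psi_-,\qquad0\leq\psi_\pm(y):=\int(1-\cos\omega y)\,\nu_\pm(\omega)\,d\omega\leq\Lambda y^2/2 .
\]

\emph{Step 2: a sample.} Let $\Omega$ be a nonempty set of indices with $h(\Omega)\leq V$. Put $\rho=\eta/\Lambda$, and draw $N=\lceil2560^2V/\rho^2\rceil$ indices independently from the distribution $h_i/h(\Omega)$ on $\Omega$. Let $\Delta(W)$ be the absolute difference between the mean of $\cos\ip{\phi_i}W$ under this distribution and its sample mean.

The function $1-\cos$ is 1-Lipschitz and vanishes at zero. The symmetrisation and contraction inequalities~\cite[Lemma~6.3 and Theorem~4.12]{LedouxT}, each of which costs a factor two, give
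\[
\E\sup_{\|W\|\leq R}\Delta(W)\leq\frac{4R}N\,\E\Big\|\sum_{k\in\text{sample}}\pm\phi_k\Big\|\leq\frac{4R}{\sqrt N},
\]
where the signs are independent and uniform. We can therefore fix a sample $Z$ for which
\[
\sum_{l\geq0}4^{-l}\sup_{\|W\|\leq2^l\sqrt V}\Delta(W)\leq8\sqrt{V/N}.
\]
For any $W$, the least $l\geq0$ with $\|W\|\leq2^l\sqrt V$ has $4^l\leq1+4\|W\|^2/V$. Hence, for this sample,
\begin{equation}
\E\,\Delta(W)\leq40\sqrt{V/N}\qquad\text{for every random $W$ with }\E\|W\|^2\leq V .
\label{eq:dev}
\end{equation}

\emph{Step 3: the exceptional set.} Call $Y$ admissible if $|\ip{\phi_k}Y|\leq1$ on $Z$. Suppose that, for some admissible $Y$, the remaining points of $\Omega$ with $|\ip{\phi_i}Y|\geq1+\gamma$ have weight greater than $\eta\|Y\|^2$. Then record $Y$, remove those points, and repeat. This stops after finitely many steps. Let $Y_1,\dots,Y_T$ be the recorded vectors, $\Omega'$ the removed set and $V'=h(\Omega')$. By construction, Eq.~\eqref{eq:net} holds for all admissible $Y$ when $i$ is restricted to $\Omega\setminus\Omega'$, and
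\begin{equation}
\eta\sum_t\|Y_t\|^2\leq V' .
\label{eq:packing}
\end{equation}
We claim that $V'\leq V/8$.

Let $\xi_t^\pm$ be independent compound Poisson variables with jump intensities $\rho\nu_\pm$. They have characteristic functions $e^{-\rho\psi_\pm}$, mean zero, and variance at most $\rho\Lambda=\eta$. By Eq.~\eqref{eq:packing}, the vectors $W^\pm=\sum_t\xi_t^\pm Y_t$ satisfy $\E\|W^\pm\|^2\leq V$. Writing $y_{it}=\ip{\phi_i}{Y_t}$, define
\[
F_i=\E\cos\ip{\phi_i}{W^-}-\E\cos\ip{\phi_i}{W^+}
=e^{-\rho\sum_t\psi_-(y_{it})}\Big(1-e^{-\rho\sum_t\psi(y_{it})}\Big)\geq0 .
\]
Every $Y_t$ is admissible, so $F$ vanishes on the sample. Applying Eq.~\eqref{eq:dev} to $W^+$ and $W^-$ gives
\[
\sum_{i\in\Omega}h_iF_i\leq80\,V\sqrt{V/N}\leq\rho V/32 .
\]
For $i\in\Omega'$, on the other hand, some $\psi(y_{it})$ equals one. The second factor in $F_i$ is then at least $1-e^{-\rho}\geq\rho/2$. The first is positive and at least $1-\frac\eta2\sum_ty_{it}^2$. By Eqs.~\eqref{eq:bessel} and~\eqref{eq:packing},
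\[
\sum_{i\in\Omega}h_iF_i\geq\frac\rho2\Big(V'-\frac\eta2\sum_t\|Y_t\|^2\Big)\geq\frac{\rho V'}4 .
\]
The two bounds prove the claim.

\emph{Step 4: iteration.} Let $\Omega_1$ contain all indices. In round $j$, apply Steps 2 and 3 to $\Omega_j$ with $V_j=n8^{1-j}$ and $\eta_j=\eta2^{-j-1}$ in place of $V$ and $\eta$. Let $\Omega_{j+1}$ be the removed set, so that $h(\Omega_{j+1})\leq V_{j+1}$. Stop as soon as $h(\Omega_j)\leq\eta/2$.

In each round performed, $V_j>\eta/2\geq\eta_j^2$, so rounding up at most doubles $N$. The union $Z$ of the samples thus has size at most
\[
2\cdot2560^2\Lambda^2\sum_{j\geq1}V_j/\eta_j^2=64\cdot2560^2\,\Lambda^2n/\eta^2 .
\]
Let $Y$ be admissible for $Z$, and hence for every round. The sets $\Omega_j\setminus\Omega_{j+1}$ contribute at most $\sum_j\eta_j\|Y\|^2\leq\eta\|Y\|^2/2$ to the left side of Eq.~\eqref{eq:net}. The final set contributes nothing if $\|Y\|\leq1$, and at most $\eta/2\leq\eta\|Y\|^2/2$ otherwise.
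\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The matrices $\phi_i=u_iu_i^T$ satisfy Eq.~\eqref{eq:bessel}, because
\[
\sum_ih_i(u_i^TYu_i)^2\leq\sum_i|Yx_i|^2=\|Y\|^2 .
\]
For each $P\in\{1,\frac12,\frac14,\dots\}$ with $P>\eps$, apply Lemma~\ref{lem:net} with $\gamma=\eps/(4P)$ and $\eta=\eps P/40$. This gives a set of size $O(nP^2/\eps^6)$. The union $Z$ of these sets has size $O(n/\eps^6)$. Choose target planes containing all $u_k$ with $k\in Z$.

Suppose that a group with $p>\eps$ has $f_k<p-\eps$ for all $k\in Z$. Choose $P$ with $P/2<p\leq P$, and put $\tau=p-\eps/2$. Then $p/2\leq\tau\leq P$, the matrix $Y=M/\tau$ is admissible, and $(1+\gamma)\tau\leq p-\eps/4$. For $G=\{i:f_i\geq p-\eps/4\}$ the lemma gives
\[
h(G)\leq\frac{\eta\,pd}{\tau^2}\leq\frac{4\eta d}p<\frac{\eps d}5 .
\]
But Eq.~\eqref{eq:key} and $f_i\leq1$ give
\[
\frac{\eps d}4=\sum_{i\in S}h_i\Big(f_i-p+\frac\eps4\Big)\leq h(G),
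\]
a contradiction.
\end{proof}

\end{document}
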